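\documentclass[a4paper,11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algo}{Algorithm}

\title{Optimal Ratios for Fully Dynamic Bin Packing and Scheduling\\ with Arbitrary Migration Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully dynamic bin packing, items arrive and depart, and each item has its own cost for being moved.
We show that every classical online algorithm can be turned into a fully dynamic algorithm that loses only
a factor $1+\epsilon$ in the asymptotic ratio and has amortized recourse $\cO(1/\epsilon)$, whatever the costs are.
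Hence the two problems have the same optimal ratio. This proves a conjecture of Gupta, Guruganesh, Kumar and
Wajc \cite{ggkw}. We also determine the price of better ratios. If the cost per unit of size varies by a factor
$\Delta$, then a ratio strictly between the optimal ratios for $k$ and for $k+1$ batches needs recourse
$\Theta(\Delta^{1/k})$. For scheduling on $m$ machines under any monotone norm we reach the online ratio up to a factor
$1+\epsilon$ with recourse polylogarithmic in $m$. For the makespan on identical machines we show in addition that the best ratio
with a constant number of moves per update is the constant $\alpha_m \leq 1.4660$ known from reordering buffers.
\end{abstract}

\section{Introduction}
An assignment of files to disks or of jobs to machines has to be revised when objects are added and removed.
Revisions are expensive, and the expense need not be proportional to the space that an object occupies. A small
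job may have a large state, and a large one may have almost none. One would like to know how good an assignment
can be kept if the effort for revisions has to stay proportional to the change of the input.

In the usual model every item $x$ has a size $s(x)$ and a migration cost $c(x)$. An algorithm has (amortized)
\emph{recourse} $\gamma$ if the total cost of its moves never exceeds $\gamma$ times the total cost of the items
that have arrived or departed. At all times its solution is compared to the optimum for the items currently present.

Most work concerns the case $c=s$, where a bound that holds for each single update is called the \emph{migration factor}.
Sanders et al.\ \cite{sss} introduced this measure and gave a robust approximation scheme for the makespan on
identical machines. Skutella and Verschae \cite{sv} handled departures with amortized recourse, and
Deppert et al.\ \cite{dfmv} recently showed that the migration factor has to be exponential in $1/\epsilon$.
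For bin packing, Epstein and Levin \cite{el} obtained the asymptotic ratio $1+\epsilon$ with exponential migration.
Jansen and Klein \cite{jk}, whose paper is our starting point, reduced the migration factor to
$\cO(1/\epsilon^4)$. Their aim was a general method for obtaining algorithms with migration polynomial in $1/\epsilon$.
Berndt, Jansen and Klein \cite{bjk} added departures, and Feldkord et al.\ \cite{feld} showed that the optimal
amortized recourse is $\Theta(1/\epsilon)$. Berndt et al.\ \cite{bdgjk} extended the amortized upper bound to many packing
problems. For unit costs, the best asymptotic ratio for bin packing with constant recourse is about $1.3871$ \cite{bbgr,feld}.

For arbitrary costs the optimal ratio has not been identified. Gupta et al.\ \cite{ggkw} (see also \cite{feld}) proved
that it is at least the optimal ratio of classical online bin packing, where nothing departs and nothing is moved.
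That ratio lies between $1.54278$ \cite{bbdel-lb} and $1.57829$ \cite{bbdel-ub}; a recent preprint
reports the upper bound $1.57822$ \cite{martin}. Gupta et al.\ also made the algorithms of the Super Harmonic family dynamic,
which gives the ratio $1.589$. They left open whether the better online algorithms can be made dynamic, and they
conjectured that there is a black-box reduction and that the two optimal ratios are equal.

For scheduling, the model goes back to Westbrook \cite{west}. The best bounds for arbitrary costs that we know of are due to
Andrews, Goemans and Zhang \cite{agz}. With constant recourse they obtain the ratio $3.5981$ on identical machines and $32$ on
related machines. Classical online algorithms achieve $1.923$ \cite{albers} and $3+\sqrt 8<5.829$ \cite{bck}, respectively.
For unit costs, Albers and Hellwig \cite{ah} showed that $\cO(m)$ moves at the end of an arrival sequence yield a ratio $\alpha_m$, which
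grows from $4/3$ to about $1.4659$. The same constant is optimal for reordering buffers \cite{eow}. These two results concern
only the final schedule and allow no departures.

\subsection{Our Results:}
We prove the conjecture of Gupta et al. In Section 2 we show how to maintain an input sequence for an arbitrary online algorithm
such that the sequence nearly equals the current instance and only cheap suffixes of it are ever replaced.
In Section 3 we apply this to bin packing. An online algorithm that uses at most $\rho\,\OPT+\beta$ bins yields a fully
dynamic algorithm that uses at most
\[
(1+\epsilon)\rho\,\OPT+\beta+\rho+2
\]
bins and has recourse $8/\epsilon+10$ for arbitrary costs. Thus the best ratio attainable with bounded recourse equals the
online ratio, both taken as infima. This holds for deterministic and for randomized algorithms, and also for vector packing and
cardinality constrained packing.

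The same method connects this result with the approximation schemes for $c=s$. Let $\rho_k$ be the optimal asymptotic ratio when the
items arrive in $k$ batches, and suppose that $1\leq c(x)/s(x)\leq\Delta$ for all items. We prove that a ratio strictly between
$\rho_k$ and $\rho_{k+1}$ is attainable with recourse $\cO(\Delta^{1/k})$ and not with less. For example, the ratio $1.3$ needs recourse
$\Theta(\Delta)$, the ratio $1.51$ needs $\Theta(\sqrt\Delta)$, and for the ratio $1.58$ a constant suffices.

In scheduling, a single additional job can change the optimum by a constant factor, so the maintained sequence has to be far more accurate.
In Section 4 we show that nevertheless every $\rho$-competitive online algorithm, for any monotone norm of the machine loads, yields
a fully dynamic algorithm with ratio $(1+\epsilon)\rho$ and recourse $\cO(\epsilon^{-2}\log^3(m/\epsilon))$. Again the online
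ratio cannot be beaten. In particular we obtain $1.923+\epsilon$ on identical machines and $5.829$ on related machines.
For identical machines we give two further algorithms whose recourse is polynomial in $1/\epsilon$ and independent of $m$.
They have ratio $2+\epsilon$ for arbitrary costs and $\alpha_m+\epsilon$ for unit costs, and we show that $\alpha_m$ is optimal.

All our recourse bounds are amortized, as in the conjecture. Several ingredients have been used before.
Repacking after an $\epsilon$-fraction of the volume has changed is the method of \cite{feld,bdgjk}. Items are grouped by cost per size in
\cite{west,agz,ggkw}. Rebuilding all levels up to a threshold is known from dynamic set cover \cite{bhn}, and Peng and Rubinstein \cite{pr}
roll back incremental algorithms to obtain fast updates when the order of deletions is known.

\section{Robustness of online algorithms}
An instance $I$ is a finite set of items with positive sizes. For any function $f$ we write $f(I)=\sum_{x\in I}f(x)$.
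In bin packing the sizes are at most $1$, and the \emph{value} of a packing into unit bins is the number of non-empty bins.
In scheduling the value is a norm of the vector of machine loads. An algorithm has \emph{guarantee} $(\rho,\beta)$, where $\rho\geq 1$,
if after every step its value is at most $\rho\,\OPT(I)+\beta$ for the current instance $I$. For randomized algorithms this refers to the
expected value on an input that is fixed in advance.

A \emph{$k$-batch algorithm} receives at most $k$ lists of items, called batches, and assigns each of them irrevocably before it
sees the next one. An \emph{online algorithm} does this for any number of batches. This is the classical model, since a batch can be
processed item by item.

A \emph{dynamic algorithm} starts with the empty instance and receives \emph{updates}, that is, arrivals and departures of items.
An item is \emph{alive} from its arrival to its departure and \emph{dead} afterwards. Moving an alive item $x$ costs $c(x)>0$, and we call
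$c(x)/s(x)$ its \emph{density}. Throughout, $U$ is the sum of $c(x)$ over all updates so far. The recourse is at most $\gamma$ if the total cost of all moves is
always at most $\gamma U$.

We first describe a data structure that is independent of the problem. Let every item have a weight $w(x)>0$, and fix
$K\geq 2$ and $\delta>0$. The \emph{level} of $x$ is the integer $\ell(x)$ with
\begin{equation}\label{eq:level}
K^{\ell(x)}w(x)\leq c(x)<K^{\ell(x)+1}w(x).
\end{equation}
We keep a stack $S$ of batches and a set $P$ of \emph{pending} items. Each batch consists of items of one level, and the levels
strictly decrease from the bottom of $S$ to the top. Every alive item lies in exactly one of $S$ and $P$, and both may contain dead items.
The alive items in $S$ are \emph{clean}. All other items in $S\cup P$ are \emph{dirty}. For $j\in\mathbb Z$ let $C_j$ and $D_j$ be the
total cost of the clean and of the dirty items of level at most $j$.

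\begin{algo}\label{alg:stack}
\
\begin{enumerate}
\item Add an arriving item to $P$. Leave a departing item where it is.
\item While there is a $j$ with $D_j>\delta C_j$, rebuild at $j$ as follows.
\begin{enumerate}
\item Remove all items of level at most $j$ from $S$ and $P$, and discard the dead ones.
\item Push the others onto $S$, with one batch for each non-empty level, in decreasing order of level.
\end{enumerate}
\end{enumerate}
\end{algo}

The test in step 2 compares costs, so that the dirty items can pay for the rebuild. Since it is applied to every $j$,
it controls their weight as well.

\begin{thm}\label{thm:stack}
Algorithm \ref{alg:stack} terminates after every update. The total cost of the pushed items, counted with multiplicity, is at most
$(1+1/\delta)U$. After every update the weight of the dirty items is at most $K\delta$ times the weight of the clean items.
\end{thm}
\begin{proof}
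{\bf Termination:} Every rebuild decreases the number of dirty items.

{\bf Cost:} A rebuild at $j$ pushes items of cost at most $C_j+D_j\leq(1+1/\delta)D_j$. Every item counted in $D_j$ is then clean or
discarded. An item becomes dirty only by its own arrival or departure. Hence the values $D_j$ of all rebuilds sum to at most $U$.

{\bf Weight:} After step 2 we have $D_j\leq\delta C_j$ for all $j\in\mathbb Z$. Multiply by $K^{-j}$ and sum over $j$.
An item $x$ contributes $c(x)\sum_{j\geq\ell(x)}K^{-j}=\frac{K}{K-1}c(x)K^{-\ell(x)}$ to its side. With \eqref{eq:level} we get
\[
\sum_{x\text{ dirty}}w(x)\leq\sum_{x\text{ dirty}}c(x)K^{-\ell(x)}\leq\delta\sum_{x\text{ clean}}c(x)K^{-\ell(x)}
\leq K\delta\sum_{x\text{ clean}}w(x).\qedhere
\]
\end{proof}

\noindent{\bf Remark 1:}\\
Let $\cA$ be an online algorithm. We \emph{follow} $\cA$ if we always assign the items of $S$ in the way that $\cA$ does
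when it receives the batches of $S$ from bottom to top. Since the decisions of $\cA$ depend only on the past, an item of $S$ gets a new position
only when it is pushed. If only $k$ levels can occur, a $k$-batch algorithm suffices. If $\cA$ is randomized, we draw its random bits once.
The stack does not depend on these bits, so the guarantee of $\cA$ applies to $S$ at every time.\medskip

With $w=s$, reducing the dirty size to a fraction $\eta$ of the instance costs recourse $\cO(1/\eta)$. For inputs with few similar items,
another choice of weights reduces this to $\cO(\log(1/\eta))$. An update sequence is \emph{$B$-sparse} if at all times, and for all
integers $a$ and $b$, at most $B$ alive items satisfy $\lfloor\log_2 s(x)\rfloor=a$ and $\lfloor\log_2 c(x)\rfloor=b$.

\begin{lem}\label{lem:sparse}
Let $q\geq1$. Run Algorithm \ref{alg:stack} on a $B$-sparse sequence with $w(x)=s(x)^{1/q}$, $K=2$ and $\delta=1/(96Bq)$.
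Then after every update the size of the dirty items is at most $2^{-q}$ times the size of the clean items.
\end{lem}
\begin{proof}
Let $\sigma_i$ and $w_i$ be the total size and the total weight of the clean items of level $i$. If such an item has size in
$[2^a,2^{a+1})$, then its cost lies in $[2^{i+a/q},4\cdot2^{i+a/q})$ by \eqref{eq:level}. This leaves three values for
$\lfloor\log_2c(x)\rfloor$, so there are at most $3B$ such items for each $a$. Using $1-2^{-1/q}\geq1/(2q)$ we obtain
\[
w_i\leq 3B\sum_{a:\,2^a\leq\sigma_i}2^{(a+1)/q}\leq\frac{6B\sigma_i^{1/q}}{1-2^{-1/q}}\leq12Bq\,\sigma_i^{1/q}.
\]
Let $u_j$ be the weight of the dirty items of level $j$. Then $2^ju_j\leq D_j\leq\delta C_j\leq\delta\sum_{i\leq j}2^{i+1}w_i$, and therefore
\[
u_j\leq\frac12\sum_{i\leq j}2^{i-j-1}\sigma_i^{1/q}.
\]
The size of the dirty items of level $j$ is the sum of the $q$-th powers of their weights, which is at most $u_j^q$.
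The coefficients $2^{i-j-1}$ with $i\leq j$ sum to $1$, so convexity gives $u_j^q\leq2^{-q}\sum_{i\leq j}2^{i-j-1}\sigma_i$.
Summing over $j$ yields the bound $2^{-q}\sum_i\sigma_i$.
\end{proof}

\subsection{Lower Bounds}
Next we show that a dynamic algorithm with small recourse contains a batch algorithm. The idea of rapidly decreasing costs is due to
Gupta et al.\ \cite{ggkw}. Our sequence does not adapt to the algorithm, and it gives the exact dependence on the range of the densities.

\begin{thm}\label{thm:lower}
Consider bin packing, or scheduling with a fixed set of machines and a fixed norm.
\begin{itemize}
\item[(a)] Suppose that no $(k+1)$-batch algorithm has guarantee $(\rho,\beta)$. Then there are $n$ and $\zeta>0$ with the following property.
For every integer $R\geq1$ there is an update sequence with densities in $[1,R^k]$ and at most $n$ alive items at any time,
on which every dynamic algorithm with guarantee $(\rho,\beta)$ pays at least $\zeta RU$.
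\item[(b)] If no online algorithm has guarantee $(\rho,\beta)$, then the assumption of (a) holds for some $k$.
\end{itemize}
This is true for deterministic algorithms, and also for randomized algorithms with expected payments.
\end{thm}
\begin{proof}
{\bf A finite tree:} Call a finite sequence of non-empty batches an input. An input has finitely many assignments, where we
regard a packing as a partition of the items. A deterministic algorithm with guarantee $(\rho,\beta)$ is a choice of one assignment for each input,
such that each assignment satisfies the bound and extends the assignments of the prefixes. These are closed conditions in a
product of finite sets. If they cannot all be satisfied, then by Tychonoff's theorem they cannot be satisfied on some finite set
$\mathcal T$ of inputs, which we may take to be closed under prefixes. This proves (b). For (a) we obtain such a tree $\mathcal T$ of depth at most $k+1$.
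Its root is the empty input.

{\bf The sequence:} For a node $v$ of depth $d\geq1$ let $X_v$ be its last batch, and give the items of $X_v$ the density $R^{k+1-d}$.
A \emph{visit} of $v$ is defined recursively. First a fresh copy of $X_v$ arrives. Then there are $R$ \emph{rounds}, each consisting of one visit of
every child of $v$. Finally the copy departs. The update sequence visits every node of depth $1$ once.
A node of depth $d$ is visited $R^{d-1}$ times. Hence $U=2R^k\sigma$ with $\sigma=\sum_vs(X_v)$.
The number of alive items is bounded in terms of $\mathcal T$.

{\bf Payment:} Let $s_{\min}$ be the smallest size in $\mathcal T$, and suppose that the algorithm pays $M<R^{k+1}s_{\min}$.
We select one visit and one round for every node. A node of depth $1$ has only one visit. In the selected visit of $v$ we select a round
with the smallest payment, and for the children of $v$ we select their visits in this round. By induction, the payment in the selected round of
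a node $v$ of depth $d$ is at most $MR^{-d}<R^{k+1-d}s_{\min}$. At the start of this round the alive items form a copy of the input $v$.
Let $\pi_v$ be their assignment at that time. Each of them costs at least $R^{k+1-d}s_{\min}$, so none of them moves during the round.
Thus $\pi_u$ extends $\pi_v$ for every child $u$ of $v$. All $\pi_v$ satisfy the bound, which contradicts the choice of $\mathcal T$.
Hence (a) holds with $\zeta=s_{\min}/(2\sigma)$.

{\bf Randomization:} A randomized algorithm is a choice of a distribution on the assignments of each input, such that restriction to a prefix gives
the distribution of the prefix. Compactness again yields a finite tree $\mathcal T$. It also yields a $\theta>0$ such that in every family of distributions on $\mathcal T$
that satisfies the bounds, the distribution of some node and the restricted distribution of one of its children have total variation distance at least $\theta$.
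Use the same sequence, but select the rounds uniformly at random. The distributions of the $\pi_v$ satisfy the bounds.
If $M$ is the expected total payment, then the expected payment in the selected round at depth $d$ is at most $MR^{-d}$. By Markov's inequality,
$\pi_u$ fails to extend $\pi_v$ with probability at most $M/(R^{k+1}s_{\min})$. Hence (a) holds with $\zeta=\theta s_{\min}/(2\sigma)$.
\end{proof}

\section{Fully dynamic bin packing}
In this section we run Algorithm \ref{alg:stack} with $w=s$. The stack is packed by following a given algorithm, and the pending items get
separate bins. We first describe how these bins are maintained.

\subsection{Pending Items}
The set $P$ changes in two ways. Either an item is added, or all items up to some level are removed. We cannot afford one open bin for each level,
since the number of levels is unbounded. We therefore keep for each level $j$ a set $Q_j\subseteq P$ of \emph{loose} items with $s(Q_j)\leq1/4$, and we put
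these sets into \emph{shared} bins numbered $0,1,2,\ldots$. The set $Q_j$ lies in the shared bin $b_j$. We define its \emph{offset} by $o_j=4\sum_{i>j}s(Q_i)$.

\begin{algo}\label{alg:pending}
\
\begin{enumerate}
\item Let an item $x$ of level $j$ be added. If $s(x)>1/4$, give it a new private bin. Otherwise add it to $Q_j$. If now $s(Q_j)>1/4$, move $Q_j$
into a new private bin and set $Q_j=\emptyset$.
\item If the items of a level are removed, close its private bins and empty its loose set.
\item After each change consider every non-empty $Q_j$. If it was empty before, or if $|o_j-b_j|>1$, set $b_j$ to an integer nearest to $o_j$.
\end{enumerate}
\end{algo}

\begin{lem}\label{lem:pending}
Algorithm \ref{alg:pending} packs $P$ into at most $4s(P)+2$ bins. Its moves cost at most $9U$.
\end{lem}
\begin{proof}
{\bf Feasibility:} A private bin holds one item or has load at most $1/2$. The intervals $[o_j,o_j+4s(Q_j))$ are disjoint, and those with $b_j=b$ lie in
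$[b-1,b+2]$. So a shared bin has load at most $3/4$.

{\bf Number of bins:} Every private bin has load more than $1/4$. Since $0\leq b_j\leq o_j+1$, at most $4\sum_js(Q_j)+2$ shared bins are in use.

{\bf Recourse:} An item is moved into a private bin at most once, which costs at most $U$ in total. Moving $Q_j$ in step 3 costs at most $K^{j+1}/4$. It happens only if
$o_j$ has changed by at least $1/2$ since $b_j$ was last set. An item joins and leaves the loose sets at most once. So the total variation of $o_j$ is at most
$8\sum_{\ell(x)>j}s(x)$, where $x$ ranges over the items that have arrived. Hence step 3 costs at most
\[
\sum_j\frac{K^{j+1}}4\cdot16\sum_{\ell(x)>j}s(x)=4\sum_xs(x)\sum_{j<\ell(x)}K^{j+1}\leq8\sum_xs(x)K^{\ell(x)}\leq8U.\qedhere
\]
\end{proof}

\subsection{The Reduction}
\begin{thm}\label{thm:bp}
Let $\epsilon>0$.
\begin{itemize}
\item[(a)] Every online algorithm $\cA$ for bin packing with guarantee $(\rho,\beta)$ yields a dynamic algorithm for arbitrary costs
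with guarantee $((1+\epsilon)\rho,\beta+\rho+2)$ and recourse $8/\epsilon+10$.
\item[(b)] If all densities lie in $[1,\Delta]$, then every $k$-batch algorithm $\cA$ with guarantee $(\rho,\beta)$ yields a dynamic algorithm with
the guarantee in (a) and recourse $8\Delta^{1/k}/\epsilon+10$.
\end{itemize}
\end{thm}
\begin{proof}
Set $K=2$ in case (a) and $K=2\Delta^{1/k}$ in case (b). In case (b) only the levels $0,\ldots,k-1$ occur. We run Algorithm \ref{alg:stack} with
$\delta=\epsilon/(4K)$, follow $\cA$ on $S$, and pack $P$ by Algorithm \ref{alg:pending}. The space of a dead item stays empty.

{\bf Recourse:} An item moves only if it is pushed or if Algorithm \ref{alg:pending} moves it. By Theorem \ref{thm:stack} and Lemma \ref{lem:pending} this costs at most
$(4K/\epsilon+10)U$.

{\bf Approximation:} Let $I$ be the set of alive items and $G$ the set of dead items in $S$. Theorem \ref{thm:stack} gives
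$s(G)+s(P)\leq\frac\epsilon4s(I)\leq\frac\epsilon4\OPT(I)$. Packing $G$ separately by Next Fit shows that $\OPT(S)\leq\OPT(I)+2s(G)+1$.
So the number of bins is at most
\[
\rho\bigl(\OPT(I)+2s(G)+1\bigr)+\beta+4s(P)+2\leq(1+\epsilon)\rho\,\OPT(I)+\beta+\rho+2.\qedhere
\]
\end{proof}

The $t$-th update needs one run of $\cA$ on at most $t$ items and polynomially many further operations. So the reduction preserves polynomial running time.

Let $\rho_\infty$ be the infimum of all $\rho$ such that some online algorithm has guarantee $(\rho,\beta)$ for some $\beta$. This is the optimal asymptotic ratio
of online bin packing. Define $\rho_k$ in the same way for $k$-batch algorithms. We obtain the conjectured equality.

\begin{cor}\label{cor:conj}
For every $\rho>\rho_\infty$ there is a dynamic bin packing algorithm for arbitrary costs with guarantee $(\rho,\beta)$ for some $\beta$ and with constant recourse.
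For $\rho<\rho_\infty$ there is none, even if the recourse may be any function of the largest number of alive items.
The same holds for randomized algorithms and the randomized online ratio.
\end{cor}
\begin{proof}
The first claim is Theorem \ref{thm:bp}(a). For the second, let $R$ tend to infinity in Theorem \ref{thm:lower}.
\end{proof}

\begin{cor}\label{cor:trade}
Let $\rho_k<\rho<\rho_{k+1}$ and let $\beta$ be a sufficiently large constant. For densities in $[1,\Delta]$, the optimal recourse of a dynamic algorithm
with guarantee $(\rho,\beta)$ is $\Theta(\Delta^{1/k})$ as $\Delta\to\infty$.
\end{cor}
\begin{proof}
Use Theorem \ref{thm:bp}(b), and Theorem \ref{thm:lower}(a) with $R=\lfloor\Delta^{1/k}\rfloor$.
\end{proof}

We have $\rho_1=1$, and it is known that $1.387\leq\rho_2\leq1.5$ \cite{gjy,epstein} and $\rho_3\geq1.512$ \cite{bbgdt}. This gives the examples in the introduction.\medskip

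\noindent{\bf Remark 2:}\\
Consider any packing problem in which subsets of feasible bins are feasible. Suppose that there are weights $w(x)\in(0,1]$ such that every set of weight at most $1$
is feasible and every feasible set has weight at most $\lambda$. Then $w(I)\leq\lambda\,\OPT(I)$. The proofs above apply with $w$ in place of $s$ and
$\delta=\epsilon/(4K\lambda)$. So Corollary \ref{cor:conj} holds for the problem, and the recourse in Theorem \ref{thm:bp}(a) becomes $8\lambda/\epsilon+10$.
For $d$-dimensional vector packing we take the largest coordinate as the weight and $\lambda=d$. For bins with at most $r$ items we take $w(x)=\max\{s(x),1/r\}$ and $\lambda=2$.

\section{Fully dynamic scheduling}
The items are now jobs, which are assigned to $m\geq2$ machines. The value of a schedule with load vector $L$ is $\nor L$, for a norm such that
$0\leq L\leq L'$ implies $\nor L\leq\nor{L'}$. The makespan on machines with speeds $v_i$ is the case $\nor L=\max_i|L_i|/v_i$. An algorithm is \emph{$\rho$-competitive} if it has
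guarantee $(\rho,0)$. We scale the norm and number the machines such that the unit vectors satisfy $1=\nor{e_1}\leq\nor{e_i}$ for all $i$. Then adding jobs of total size $z$ to
machine $1$ increases the value by at most $z$. Since some machine has at least the average load,
\begin{equation}\label{eq:vol}
s(I)\leq m\,\OPT(I).
\end{equation}
So we can tolerate a dirty size of $\epsilon s(I)/m$. With $w=s$ this would cost recourse of order $m/\epsilon$. In Sections 4.1 and 4.2 we make the input sparse, so that
Lemma \ref{lem:sparse} can be used. Sections 4.3 and 4.4 treat the makespan on identical machines with recourse independent of $m$.

\subsection{Rounding}
Let $0<\epsilon\leq1/2$ and $\eta=\epsilon/(6m^2)$. A job is in \emph{class} $j$ if its density lies in $[2^j,2^{j+1})$. We put the jobs of each class into \emph{containers}, which
will be scheduled like single jobs. A container is created with a \emph{nominal size}, and its size is the nominal size rounded up to a power of $1+\epsilon$.
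The cost of a container of class $j$ is $2^{j+1}$ times its size. The following algorithm is run for each class. Here $V$ is the size of the alive jobs of the class, and $W$ is a
reference value that is initially $0$. We put $\tau=\eta W$ and call a job \emph{tiny} if its size is less than $\tau$.

\begin{algo}\label{alg:cont}
\
\begin{enumerate}
\item If $V\notin[W/2,2W]$ after an update, destroy all containers of the class and set $W=V$. If $V>0$, create a container of nominal size $\tau$, called the pool, and insert
all alive jobs by step 2. All other updates are handled by steps 2 and 3.
\item To insert a job that is not tiny, create a container of the same nominal size for it. Put a tiny job into the pool. If the content of the pool reaches $\tau$, move it
into a new container, called a bag, whose nominal size is the size of this content.
\item If a job that is not tiny departs, destroy its container. If a departure leaves a bag with less than $1-\epsilon$ times its nominal size, destroy the bag and insert its
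jobs by step 2.
\end{enumerate}
\end{algo}

After each update every alive job lies in one container, and the size and the cost of a container are at least those of its content.

\begin{lem}\label{lem:cont}
Let $I$ be the set of alive jobs and $I'$ the set of containers after an update.
\begin{itemize}
\item[(A)] Every class has at most $N=5/\eta$ containers.
\item[(B)] $\OPT(I')\leq(1+\epsilon)(1+3\epsilon)\OPT(I)$.
\item[(C)] The cost of all containers created or destroyed so far, plus the cost of all moves of jobs between containers, is $\cO(U/\epsilon)$.
\end{itemize}
\end{lem}
\begin{proof}
{\bf (A):} Every nominal size is at least $\tau$, and their sum is at most $2V+\tau\leq5W$.

{\bf (B):} We use nominal sizes, since the rounding only adds the factor $1+\epsilon$. In every class $\tau\leq2\eta V$. So the pools have total size at most $2\eta s(I)$, and
each bag has size less than $2\tau\leq4\eta s(I)$. Take an optimal schedule for $I$, and let $t_i$ be the size of the tiny jobs on machine $i$. Keep the other jobs in place.
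Go through the machines and give bags to machine $i$ until their size reaches $t_i/(1-\epsilon)$ or no bag is left. This places all bags, because their total size is at most
$\sum_it_i/(1-\epsilon)$. Now put the last bag of every machine and all pools on machine $1$. By \eqref{eq:vol} the value is at most
\[
\frac{\OPT(I)}{1-\epsilon}+(4m+2)\eta s(I)\leq(1+2\epsilon)\OPT(I)+6m^2\eta\,\OPT(I)=(1+3\epsilon)\OPT(I).
\]

{\bf (C):} Within a class, costs are proportional to sizes up to a factor $2$. Let $u$ be the total size of the updates of the class. When step 1 is executed, the updates
since its last execution have size at least $|V-W|\geq V/2$. So step 1 inserts jobs of total size at most $2u$ and creates pools of total nominal size at most $2\eta u$.
A bag destroyed in step 3 has lost an $\epsilon$-fraction of its content by departures, so step 3 inserts jobs of total size at most $u/\epsilon$. Together with the arrivals, all
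insertions have size at most $(3+1/\epsilon)u$. An insertion of a job contributes its size to at most one new container and causes at most two changes of container.
Finally, every destroyed container was created before.
\end{proof}

\subsection{The Reduction}
Containers of the same class and size are interchangeable, and we say that they have the same \emph{type}. We partition the containers of each type into \emph{blocks}.
A block of \emph{order} $r$ has $2^r$ \emph{slots}, each holding one container. Its size and cost are the sums over its slots. The blocks are maintained by a redundant binary counter,
as in variants of the logarithmic method \cite{bs}.

\begin{algo}\label{alg:blocks}
\
\begin{enumerate}
\item To add a block of order $r$, store it. If there are now three blocks of order $r$, remove two of them and add their union as a block of order $r+1$.
\item To take a block of order $r$, remove one. If there is none, first take a block of order $r+1$ and split it into two blocks of order $r$.
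\item For a new container, add a block of order $0$. If a container $x$ is destroyed, take a block of order $0$. If its container is not $x$, put that container into the slot of $x$.
\end{enumerate}
\end{algo}

Both Algorithm \ref{alg:cont} and Algorithm \ref{alg:blocks} pass on only their net change after an update, with the departures before the arrivals. In this way we obtain an
update sequence of blocks.

\begin{lem}\label{lem:blocks}
The update sequence of blocks is $B$-sparse with $B=\cO(\epsilon^{-1}\log N)$. Its total cost, plus the cost of all moves of containers between slots, is $\cO(\epsilon^{-1}U\log N)$.
\end{lem}
\begin{proof}
{\bf Sparsity:} By property (A) all orders are at most $\log_2N$, and there are at most two blocks of each type and order. Consider the blocks with size in $[2^a,2^{a+1})$ and
cost in $[2^b,2^{b+1})$. They all belong to class $b-a-1$. If such a block has order $r$, then its containers have a size in $[2^{a-r},2^{a-r+1})$. This interval contains $\cO(1/\epsilon)$ powers
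of $1+\epsilon$.

{\bf Cost:} Fix a type. Say that an operation (add or take) at order $r$ \emph{carries} if it calls an operation at order $r+1$. After a carry there is exactly one block of order $r$, so the
next operation at order $r$ does not carry. The first operation at order $r$ is an add and does not carry either. Hence at most half of the operations at each order carry, and $t$ container
updates cause at most $t/2^r$ operations at order $r$. Each of them creates and removes blocks with $\cO(2^r)$ slots in total. A container changes its slot only if it enters a new block or
is the replacement in step 3. The claim follows by summing over the orders and using property (C).
\end{proof}

\begin{thm}\label{thm:sched}
Fix a monotone norm on $\mathbb R^m$ and let $0<\epsilon\leq1/2$. Every $\rho$-competitive online algorithm $\cA$ yields a $(1+\epsilon)\rho$-competitive dynamic algorithm for arbitrary costs
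with recourse $\cO(\epsilon^{-2}\log^3(m/\epsilon))$. Conversely, if there is a $\rho$-competitive dynamic algorithm for arbitrary costs with finite recourse, then there is a $\rho$-competitive online algorithm.
Both statements hold for deterministic and for randomized algorithms.
\end{thm}
\begin{proof}
The converse follows from Theorem \ref{thm:lower}. For the first statement we run Algorithm \ref{alg:stack} on the blocks, with the parameters of Lemma \ref{lem:sparse} and
$q=\lceil\log_2(m/\epsilon)\rceil$. We follow $\cA$ on the stack, but we present every slot to $\cA$ as a separate job. All slots of pending blocks are put on machine $1$. A job runs on the machine
of the slot that holds its container.

{\bf Approximation:} Let $J$ be the set of slots in $S$ and $G$ the set of dead blocks in $S$. The slots of the clean blocks hold distinct containers of $I'$, so $\OPT(J)\leq\OPT(I')+s(G)$.
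By Lemma \ref{lem:sparse} and \eqref{eq:vol} we have $s(G)+s(P)\leq2^{-q}s(I')\leq\epsilon\,\OPT(I')$. With property (B), the value of our schedule is at most
\[
\rho\,\OPT(J)+s(P)\leq(1+\epsilon)\rho\,\OPT(I')\leq(1+\epsilon)^2(1+3\epsilon)\rho\,\OPT(I).
\]
Dividing $\epsilon$ by a constant gives the stated ratio.

{\bf Recourse:} A job moves only if it changes its container, if its container changes its slot, or if its block is pushed. By Lemmas \ref{lem:cont} and \ref{lem:blocks} and Theorem \ref{thm:stack}, the
total cost is $\cO(Bq)\cdot\cO(\epsilon^{-1}U\log N)$. Both $q$ and $\log N$ are $\cO(\log(m/\epsilon))$.
\end{proof}

\subsection{Constant Recourse}
From now on we minimize the makespan on identical machines. We first give a dynamic version of Graham's list scheduling \cite{graham}. Let $0<\epsilon\leq1$ and define the levels by
\eqref{eq:level} with $w=s$ and $K=1+4/\epsilon$. The jobs on a machine are listed by decreasing level, and within a level in the order in which they were put there. Let $h(x)$ be the size of the jobs
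listed before $x$. Let $A_j$ be the size of all alive jobs of level at least $j$, divided by $m$.

\begin{algo}\label{alg:list}
\
\begin{enumerate}
\item To place a job of level $j$, put it on a machine on which the other jobs of level at least $j$ have the smallest total size.
\item Place an arriving job, and remove a departing job.
\item While some job $x$ is the last one of its level on its machine and $h(x)>A_{\ell(x)}+\epsilon s(x)$, remove $x$ and place it again.
\end{enumerate}
\end{algo}

\begin{thm}\label{thm:list}
Algorithm \ref{alg:list} is $(2+\epsilon)$-competitive and has recourse at most $(1+4/\epsilon)^2$ for arbitrary costs.
\end{thm}
\begin{proof}
{\bf Approximation:} After step 3, a machine whose last job is $x$ has load at most $A_{\ell(x)}+(1+\epsilon)s(x)\leq(2+\epsilon)\OPT$.

{\bf Recourse:} Fix a level $j$. Let $x$ be the last job of level $j$ on a machine and put $z=\max\{h(x)-A_j,0\}$. We give this machine the potential $z+\min\{z,\epsilon s(x)\}$.
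Machines without a job of level $j$ have potential $0$. Let $\Phi_j$ be the sum of these potentials.

If $x$ is removed, the potential of its machine becomes at most $z$. Indeed, if the new potential is positive and $x'$ is the new last job of level $j$, then it is at most $z-s(x')+\epsilon s(x')$.
So a removal in step 3 decreases $\Phi_{\ell(x)}$ by at least $\epsilon s(x)$. Removing any other job increases no value of $h$, so for fixed $A_j$ no removal increases $\Phi_j$.
Placing a job $y$ of level $j$ gives $h(y)\leq A_j$ and hence sets the potential of its machine to $0$. Placing a job $y$ of a higher level increases $\Phi_j$ by at most $2s(y)$, and lower levels
have no effect. Finally, $A_j$ decreases only when a job $y$ of level at least $j$ departs. It then decreases by $s(y)/m$, which increases $\Phi_j$ by at most $2s(y)$.

Let $u_j$ be the total size of the updates of level $j$, and let $M_j$ be the total size of the jobs of level $j$ placed in step 3, with multiplicity. Since $\Phi_j$ starts at $0$ and is non-negative, at all times
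\[
\epsilon M_j\leq2\sum_{i\geq j}u_i+2\sum_{i>j}M_i.
\]
Multiply by $K^j$, sum over $j\in\mathbb Z$, and use $2/(K-1)=\epsilon/2$. This gives
\[
\epsilon\sum_jK^jM_j\leq\frac{\epsilon K}2\sum_jK^ju_j+\frac\epsilon2\sum_jK^jM_j,
\]
so $\sum_jK^jM_j\leq KU$. The jobs placed in step 3 therefore cost at most $\sum_jK^{j+1}M_j\leq K^2U$. In particular step 3 terminates.
\end{proof}

\subsection{Unit Costs}
Now let $c(x)=1$ for all jobs, so that the recourse is the average number of moves per update. Let $\alpha=\alpha_m>1$ be the number for which the values
\[
\omega_0=\frac\alpha m,\qquad\omega_i=\min\Bigl\{\frac\alpha m,\frac{\alpha-1}i\Bigr\}\quad(1\leq i\leq m-1)
\]
sum to $1$. It is known that $4/3\leq\alpha_m\leq1.4660$ \cite{eow,ah}. We number the machines $0,\ldots,m-1$. From \cite{eow,ah} we take the shape of the schedule: small jobs are spread in the proportions $\omega_i$, the largest jobs
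are put on top of them alone or in pairs, and the remaining jobs are added greedily. We show that such a schedule can be maintained under updates.

Let $1/\epsilon\geq10$ be an integer. We round all sizes up to powers of $1+\epsilon$, which loses a factor $1+\epsilon$. Let $E=\lfloor\epsilon m\rfloor$. An \emph{epoch} starts at the beginning and with every $(E+1)$-st update.
At its start we order the alive jobs by size, with ties broken by arrival time, and define $mT_0$ as the size of all but the $E$ largest jobs. Until the epoch ends, the current optimum $T$ satisfies $T\geq T_0$.
The $E$ largest jobs and the jobs arriving later in the epoch are \emph{special}. There are at most $2\epsilon m$ special jobs, and the other jobs have total size at most $mT_0$.

The \emph{tail} consists of all but the $E+m/\epsilon^2$ largest jobs at the start of the epoch. Tail jobs have size at most $\epsilon^2T_0$. A job is \emph{big} if its size exceeds $T_0/3$, and \emph{huge} if it exceeds $T_0/\epsilon$.
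There are at most $3\epsilon m$ huge jobs. Let $p_1\geq p_2\geq\cdots$ be the sizes of the alive big jobs, followed by zeros. For $r=1,\ldots,m$ we form a \emph{base}, which consists of the job of rank $r$ and, if
$p_{2m+1-r}>p_r/2$, also of the job of rank $2m+1-r$. A base may be empty. Jobs that are neither in the tail nor in a base are \emph{fillers}.

We have $p_{m+1}\leq2T_0$, since at least $m/2$ of any $m+1$ jobs are not special. So a base with two jobs has size less than $6T_0$, and every huge job is alone in its base. The \emph{pattern} of a base is the multiset of its
sizes, where all huge sizes count as equal. We may exchange jobs of equal size, and huge jobs, without changing the patterns.

Finally, fix a sequence $\mu(1),\mu(2),\ldots$ of machines, where $\mu(n)$ is a machine $i$ that occurs fewer than $\omega_in$ times before position $n$. Such a machine exists, and machine $i$ occurs at most $\omega_in+1$ times
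among the first $n$ terms.

\begin{algo}\label{alg:unit}
\
\begin{enumerate}
\item The tail jobs of each size are numbered consecutively, and job number $n$ runs on machine $\mu(n)$. The numbering is updated only at the start of an epoch. A job that has joined the tail gets the next number, and a job that
has left is replaced by the one with the highest number.
\item After every update sort the patterns by decreasing total size, with the huge ones first and ties broken by a fixed rule. Machine $m-r$ gets a base with the $r$-th pattern. A machine is changed if its pattern changes, if a job of
its base departs, or if an epoch starts. The other machines keep their bases.
\item Remove all fillers from the changed machines. Then put each unplaced filler on a least loaded machine among those that have fewer than $2/\epsilon^3$ fillers.
\end{enumerate}
\end{algo}

\begin{thm}\label{thm:unit}
For unit costs, Algorithm \ref{alg:unit} is $(\alpha_m+\cO(\epsilon))$-competitive and has recourse $\cO(\epsilon^{-5}\log^2(1/\epsilon))$. No deterministic dynamic algorithm with finite recourse has a ratio below $\alpha_m$.
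\end{thm}
\begin{proof}
{\bf Bases and fillers:} We claim that every base has size at most $T$ and every filler has size at most $T/3$. The jobs larger than $T/3$ are big, and an optimal schedule has at most two of them on a machine. So their ranks are at most $2m$.
Suppose that $p_{2m+1-r}>T/3$ for some $r\leq m$. If we restrict the optimal schedule to the $2m+1-r$ largest jobs, at most $r-1$ of them are alone on their machine. So one of the $r$ largest jobs has a partner, and $p_r+p_{2m+1-r}\leq T$.
Then $p_r<2T/3$, and the two jobs form a base. Hence all jobs larger than $T/3$ are in bases. A pair with $p_{2m+1-r}\leq T/3$ has size less than $3p_{2m+1-r}\leq T$. This proves the claim.

{\bf Machines with fillers:} There are at most $2m/\epsilon^2$ fillers, so at most $\epsilon m$ machines are excluded in step 3. At most $2\epsilon m$ machines hold a special job. The remaining machines have total load at most $mT_0$.
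So a filler is always put on a machine of load at most $T_0/(1-3\epsilon)$. Among the current fillers of a machine consider the one placed last. All other jobs now on the machine were already there at that time.
Hence the load is at most $T/(1-3\epsilon)+T/3\leq(\alpha+\cO(\epsilon))T$.

{\bf Machines without fillers:} Let $V$ be the size of the alive tail jobs. The tail jobs that departed in this epoch have size at most $\epsilon^3mT_0$, and the distinct tail sizes sum to at most $(1+\epsilon)\epsilon T_0$.
So the tail jobs on machine $i$ have size at most $\omega_iV+3\epsilon T$. Let $b\leq T$ be the size of its base. If the base is not huge, then $m-i$ bases have size at least $b$. Therefore
\[
\omega_iV+b\leq\omega_i\bigl(mT-(m-i)b\bigr)+b.
\]
The right hand side is linear in $b$. It equals $\omega_imT\leq\alpha T$ for $b=0$ and $(\omega_ii+1)T\leq\alpha T$ for $b=T$. If the base is huge, then $i\geq(1-3\epsilon)m$, and $V\leq mT$ gives
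$\omega_iV+b\leq(\alpha-1)T/(1-3\epsilon)+T$. In both cases the load is at most $(\alpha+\cO(\epsilon))T$.

{\bf Recourse:} The tails of consecutive epochs differ in at most $E+1$ jobs. So the start of an epoch causes $\cO(m/\epsilon^2)$ moves, which is $\cO(1/\epsilon^3)$ per update. Within an epoch there are
$\kappa=\cO(\epsilon^{-1}\log(1/\epsilon))$ big sizes, if the huge ones count as one. An update changes the sequence $p_1,p_2,\ldots$ in at most $\kappa$ positions in this sense, and so it replaces at most $\kappa$ patterns.
As $p_r$ and $p_{2m+1-r}$ are monotone in $r$, only $\cO(\kappa)$ distinct patterns are present before or after the update. Hence each replacement changes the sorted list of patterns in $\cO(\kappa)$ positions.
So $\cO(\kappa^2)$ machines are changed, and each of them causes $\cO(1/\epsilon^3)$ moves.

{\bf Lower bound:} We repeat the instance of \cite{eow,ah}. Let the recourse be $\gamma$, and let $n$ be a large multiple of $m!$. First $n$ jobs of size $1/n$ arrive. Then there are $n$ rounds. In each round, for $i=1,\ldots,m-1$ in turn,
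$m-i$ jobs of size $1/i$ arrive and depart again. A round has at most $m^2$ updates, so some round has at most $\gamma(m^2+1)$ moves. Let $L_0\geq\cdots\geq L_{m-1}$ be the loads at its start. They sum to $1$, so $L_i\geq\omega_i$ for some $i$.
If $\omega_i=\alpha/m$, the ratio is already at least $\alpha$. Otherwise consider the time at which the $m-i$ jobs of size $1/i$ are alive. The optimum is then $1/i$. Either two of these jobs share a machine, or one of them is on one of
the $i+1$ machines that had the largest loads. So the makespan is at least $\alpha/i-\gamma(m^2+1)/n$. Let $n$ tend to infinity.
\end{proof}

\section{Conclusion}
With arbitrary migration costs, bounded recourse compensates exactly for departures: the fully dynamic versions of bin packing and of scheduling have the same optimal ratios as the classical online versions.
Our results do not determine the numerical values of these ratios, but every future upper or lower bound for the online problems carries over.

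We leave two questions open. The algorithm of Jansen and Klein bounds the migration in every single step, while our reduction is amortized. We do not know whether the online ratio of bin packing can be
reached with bounded worst-case recourse for arbitrary costs. We also do not know whether the dependence on $m$ in Theorem \ref{thm:sched} can be removed. On identical machines, Theorem \ref{thm:list} removes it for all ratios above $2$.

\end{document}
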